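\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\renewcommand\emph[1]{\textcolor{blue}{\textit{#1}}}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
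\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\QGr}{\operatorname{QGr}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\suchthat}{\;|\;}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\title{Torus Orbit Closures and Algebraic $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A configuration of $n$ points spanning $k^r$ determines a torus orbit closure in a Grassmannian, the toric variety of its matroid polytope. We show that for every field $k$ the union of the corresponding complex toric varieties is the infinite loop space $\Omega^\infty(K(k)\wedge\PP^\infty)$, where $K(k)$ is the algebraic $K$-theory spectrum. We also show that the orbit closures of series--parallel matroids approximate labelled configuration spaces of trees. Paths give the ribbon varieties that make up the quasisymmetric Grassmannian, and their products are the only orbit closures without odd cohomology.
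\end{abstract}

\maketitle

\section{Introduction}

As $r$ and $n-r$ grow, the Grassmannian $\Gr(r;n)$ of $r$-planes in $\CC^n$ converges to the infinite loop space $BU$, whose cohomology is the ring of symmetric functions. The Grassmannian is also swept out by the closures of the orbits of the torus $(\CC^*)^n$. Each of these is the toric variety $X_M$ of the base polytope of a matroid $M$ \cite{GGMS,White}. They are usually very singular, and their topology is much less well understood than that of $\Gr(r;n)$.

Recent work shows that one family of them has a remarkable limit. Bergeron--Gagnon--Spink--Tewari \cite{BGST} glued translates of the Richardson varieties of ribbon shape into the quasisymmetric Grassmannian $\QGr(r;n)$, whose cohomology is a truncation of the ring of quasisymmetric functions. Gonzales--Le--Lowen \cite{GLL} obtained such a truncation from each single ribbon variety. By Baker--Richter \cite{BR}, quasisymmetric functions are also the cohomology of the James space $\Omega\Sigma\PP^\infty$, where $\PP^\infty$ is infinite complex projective space. The first paper asks for a geometric relationship with this space, and the second conjectures one.

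In this paper we ask what space appears when ribbons are replaced by arbitrary orbit closures. The answer is again a loop space built from $\PP^\infty$, and it remembers the arithmetic of the field over which the matroids are represented.

Let $k$ be a field and write $\PP(V)$ for the set of lines in a $k$-vector space $V$. We regard a finite spanning subset $M\subseteq\PP(k^r)$ as a matroid, and $X_M$ always denotes the \textit{complex} toric variety of its base polytope. If $M'\subseteq\PP(k^{r'})$ contains $M$ and the coordinate lines $e_{r+1},\dots,e_{r'}$, then the polytope of $M$ is a face of that of $M'$, so $X_M\subseteq X_{M'}$.

\begin{defn}
The \emph{stable orbit closure} of $k$ is the directed union $X(k)\coloneqq\colim_M X_M$, taken over all $r$ and all finite spanning subsets $M\subseteq\PP(k^r)$.
\end{defn}

When $k\subseteq\CC$, this is an increasing union of torus orbit closures in complex Grassmannians. When $k=\FF_q$, it is the union of the toric varieties of the projective geometries $\mathrm{PG}(r-1,q)$. Let $K(k)$ be the connective algebraic $K$-theory spectrum of $k$.

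\begin{maintheorem}[Proposition~\ref{prop:limit} and Theorem~\ref{thm:homology}]\label{thm:A}
For every field $k$ there is a weak homotopy equivalence
\[
X(k)\;\simeq\;\Omega^\infty\big(K(k)\wedge\PP^\infty\big).
\]
\end{maintheorem}

The left side is built from lattice polytopes alone. No general linear group and no plus construction enters its definition, and yet its homotopy groups detect all of the rational higher $K$-groups.

\begin{cor}\label{cor:groups}
We have
\[
\pi_2X(k)\cong\ZZ,\qquad \pi_3X(k)\cong k^\times/\{\pm1\},\qquad
\pi_nX(k)\otimes\QQ\cong\bigoplus_{i\ge1}K_{n-2i}(k)\otimes\QQ .
\]
In particular $H^\bullet(X(\FF_q);\QQ)$ is isomorphic to the ring of symmetric functions over $\QQ$.
\end{cor}

The closest earlier results known to us concern low degrees or regulators. Dress--Wenzel \cite{DW} recover $k^\times$ from a projective geometry through its Tutte group, which should be compared with the formula for $\pi_3$. Gelfand--MacPherson \cite{GM} construct generalized dilogarithms by integrating over torus orbits. Our proof passes through the poset of distributive lattices of subspaces. Filtrations indexed by posets are also central to Rognes' rank filtration of $K(k)$ \cite{Rog}, and the description of a homology theory by labelled objects goes back to Segal \cite{Seg74}.

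\subsection{Series--parallel orbits and configuration spaces}

Our second result explains how the James space fits into this picture. A connected series--parallel matroid with at least three elements is an iterated $2$-sum of circuits and cocircuits, placed alternately on the nodes of a tree $\Gamma$ \cite[Section 8.3]{Oxley}. When $\Gamma$ is a path, the matroid is a \emph{snake} and $X_M$ is a ribbon variety. We say that $\Gamma$ is \emph{$N$-subdivided} if it has an edge and every maximal path whose interior nodes have degree two has at least $N$ interior nodes.

Let $C(\Gamma;\PP^\infty)$ be the space of finite subsets of the topological tree $\Gamma$ with labels in $\PP^\infty$, in which a point disappears when its label is the basepoint.

\begin{maintheorem}[Section~\ref{sec:trees}]\label{thm:B}
If $M$ is a connected series--parallel matroid whose tree $\Gamma$ is $N$-subdivided, with $N\ge1$, then there is an $(N-1)$-connected map
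\[
X_M\longrightarrow C(\Gamma;\PP^\infty).
\]
\end{maintheorem}

For a path the target is equivalent to $\Omega\Sigma\PP^\infty$ \cite{Seg73}. Thus each component of $\QGr(r;n)$ whose ribbon has many corners approximates the James space, and quasisymmetry reflects the fact that points on a line cannot pass one another. We do not address the $H$-group structures in the conjecture of \cite{GLL}.

At a branch point of $\Gamma$ the points can pass one another, and this creates odd cohomology. In fact the ribbon varieties are singled out among all orbit closures.

\begin{maintheorem}[Section~\ref{sec:odd}]\label{thm:C}
For any matroid $M$ the following are equivalent: $X_M$ has an affine paving; $H^{\mathrm{odd}}(X_M;\QQ)=0$; every connected component of $M$ with at least three elements is a snake.
\end{maintheorem}

Unlike Theorem~\ref{thm:B}, our proof of Theorem~\ref{thm:A} gives no explicit stable range. It also leaves open the natural analogue over the ``field with one element''.

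\begin{question}
Is the union of the toric varieties of the spanning tree polytopes of complete graphs equivalent to $\Omega^\infty\Sigma^\infty\PP^\infty$?
\end{question}

\subsection{Outline}
Section~\ref{sec:recall} collects the facts we use about toric varieties and homotopy colimits. Section~\ref{sec:tight} replaces $X(k)$ by a space of labelled lattices of subspaces. Section~\ref{sec:K} computes the $K$-theory of labelled lattices, and Section~\ref{sec:proofA} deduces Theorem~\ref{thm:A}. Sections~\ref{sec:trees} and~\ref{sec:odd} prove Theorems~\ref{thm:B} and~\ref{thm:C}; they do not depend on Sections~\ref{sec:tight}--\ref{sec:proofA}.

\section{Recollections on toric varieties and homotopy colimits}\label{sec:recall}

Let $P$ be a lattice polytope. For a nonempty face $G$, let $\Lambda_G$ be the lattice of integer vectors parallel to $G$ and put $T_G\coloneqq\operatorname{Hom}(\Lambda_G,S^1)$. We make the nonempty faces into a category with an arrow $G\to G'$ whenever $G'\subseteq G$. Restriction then makes $G\mapsto T_G$ a functor.

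\begin{fact}[{\cite[Section 5]{WZZ}}]\label{fact:toric}
The toric variety of $P$ is homotopy equivalent to $\hocolim_GT_G$, compatibly with inclusions of faces.
\end{fact}

We also use that projective toric varieties are simply connected. In a directed union of toric varieties along faces, a compact subset meets only finitely many orbits. Hence homotopy groups commute with such unions, and Fact~\ref{fact:toric} applies to them as well.

A map is \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. We write $A_{hT}=ET\times_TA$ for homotopy orbits. All fiber products below are homotopy fiber products, and maps may be zigzags whose backward arrows are weak equivalences.

\begin{fact}[{see \cite[Sections 4.1, 4.3, 6.1, 6.5]{HTT}}]\label{fact:hocolim}
Homotopy colimits of spaces have the following properties.
\begin{enumerate}
\item A termwise $n$-connected map of diagrams induces an $n$-connected map.
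\item (Cofinality) Restriction along $f\colon I\to I'$ does not change homotopy colimits if every comma category $i'\downarrow f$ is contractible.
\item (Fubini) If $f\colon I\to I'$ is an opfibration, a homotopy colimit over $I$ can be taken first over the fibers of $f$ and then over $I'$.
\item (Base change) Homotopy colimits of spaces over $B$ commute with pullback along any map $B'\to B$.
\item (Descent) If all naturality squares of a map of diagrams $A\to A'$ are homotopy cartesian, then $A(i)\simeq A'(i)\times_{\hocolim A'}\hocolim A$ for all $i$.
\end{enumerate}
\end{fact}

\section{Combinatorics of tight subspaces}\label{sec:tight}

This section describes the faces of base polytopes in terms of lattices of subspaces. All vector spaces are finite-dimensional over $k$.

\subsection{Filtrations and labelled lattices}

Let $Q$ be a finite poset. A \emph{$Q$-filtration} of $V$ is a lattice homomorphism $F$ from the order ideals of $Q$ to the subspaces of $V$, with $F(\varnothing)=0$ and $F(Q)=V$. Put $\gr_qV\coloneqq F(Q_{\le q})/F(Q_{<q})$.

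\begin{lem}\label{lem:split}
If $V_q$ is a complement to $F(Q_{<q})$ in $F(Q_{\le q})$ for each $q$, then $F(I)=\bigoplus_{q\in I}V_q$ for every ideal $I$.
\end{lem}
\begin{proof}
Let $q$ be maximal in $I$. The subspaces $F(I\setminus q)$ and $F(Q_{\le q})$ have sum $F(I)$ and intersection $F(Q_{<q})$. So $F(I)=F(I\setminus q)\oplus V_q$, and we conclude by induction.
\end{proof}

Let $\cD(V)$ be the poset, under inclusion, of finite distributive lattices $\cL$ of subspaces of $V$ that contain $0$ and $V$. Write $J(\cL)$ for the poset of join-irreducible members of $\cL$. By Birkhoff duality, $\cL$ is the image of an injective $J(\cL)$-filtration. Moreover an inclusion $\cL\subseteq\cL'$ induces a surjection
\[
\rho\colon J(\cL')\to J(\cL),
\]
which sends $j'$ to the smallest member of $\cL$ containing it.

\begin{defn}
For a pointed space $Z$, the \emph{space of labelled lattices} in $V$ is
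\[
Y(V;Z)\coloneqq\hocolim_{\cL\in\cD(V)}Z^{J(\cL)},
\]
where the maps pull labels back along $\rho$.
\end{defn}

\begin{eg}
For $V=k^2$ the diagram has one copy of $Z$ for the lattice $\{0,V\}$, one copy of $Z^2$ for each line, and one copy of $Z^2$ for each pair of lines. The copy of $Z$ maps diagonally to the others. A pair $\{\ell,\ell'\}$ identifies the label of the factor $\ell$ with that of $V/\ell'$, and the label of $V/\ell$ with that of $\ell'$.
\end{eg}

The direct sum $\cL\oplus\cL'\coloneqq\{U\oplus U'\suchthat U\in\cL,\ U'\in\cL'\}$ has $J(\cL\oplus\cL')=J(\cL)\sqcup J(\cL')$. Write $Y_r(Z)\coloneqq Y(k^r;Z)$. Adding the lattice $\{0,k\}$, labelled by the basepoint, defines the \emph{stabilization} $\sigma\colon Y_r(Z)\to Y_{r+1}(Z)$. We put $Y_\infty(Z)\coloneqq\colim_rY_r(Z)$.

\subsection{Faces of base polytopes}

It will be useful to allow repeated points. For a nonempty set $A$, let $P(V;A)$ be the set of finitely supported functions $y\colon\PP(V)\times A\to\mathbb R_{\ge0}$ such that
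\[
y(V)=\dim V\qquad\text{and}\qquad y(U)\le\dim U\quad\text{for all subspaces }U\subseteq V.
\]
Here $y(U)$ is the total mass on the lines of $U$. By Edmonds' description of base polytopes \cite{Edm}, $P(V;A)$ is the union of the base polytopes of the finite spanning subsets of $\PP(V)\times A$. Let $\cF(V;A)$ be its category of faces and $X(V;A)$ the union of the corresponding toric varieties. When $A$ is a point we write $\cF(V)$, and $X_r\coloneqq X(k^r;\mathrm{pt})$. Thus $X(k)=\colim_rX_r$.

Let $G$ be a face, with $y$ in its relative interior. Call $U$ \emph{tight} if $y(U)=\dim U$. The support of $y$ and the set of tight subspaces depend only on $G$, and we denote them by $\supp G$ and $\cL_G$.

\begin{lem}\label{lem:faces}
We have $\cL_G\in\cD(V)$. Sending an element of $\supp G$ to the smallest tight subspace containing it defines a surjection $\supp G\to J_G\coloneqq J(\cL_G)$. This gives a free action of $(S^1)^{J_G}$ on $(S^1)^{\supp G}$, and
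\[
T_G=(S^1)^{\supp G}\big/(S^1)^{J_G}.
\]
For $G'\subseteq G$, the map $T_G\to T_{G'}$ is induced by the coordinate projection, which is equivariant along $\rho^*\colon(S^1)^{J_G}\to(S^1)^{J_{G'}}$.
\end{lem}
\begin{proof}
If $U$ and $U'$ are tight, then
\[
\dim(U+U')+\dim(U\cap U')\ \ge\ y(U+U')+y(U\cap U')\ \ge\ y(U)+y(U').
\]
The outer terms are equal. Hence $U+U'$ and $U\cap U'$ are tight, and every element of the support that lies in $U+U'$ lies in $U$ or in $U'$. A tight subspace is spanned by the elements of the support that it contains. Therefore $U\mapsto U\cap\supp G$ embeds $\cL_G$ as a sublattice of the Boolean lattice on $\supp G$, and the first two claims follow.

The set $U\cap\supp G$ is the union of the fibers of $\supp G\to J_G$ over those $j$ contained in $U$. So $\Lambda_G$ consists of the integer vectors on $\supp G$ whose sum over each fiber is zero. The remaining claims follow by duality.
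\end{proof}

By Lemma~\ref{lem:faces} we may replace $T_G$ by the homotopy orbit space $\big((S^1)^{\supp G}\big)_{h(S^1)^{J_G}}$. This maps naturally to $B(S^1)^{J_G}=(\PP^\infty)^{J_G}$. We obtain
\begin{equation}\label{eq:phi}
\varphi\colon X(V;A)\longrightarrow\hocolim_{G\in\cF(V;A)}(\PP^\infty)^{J_G}\longrightarrow Y(V;\PP^\infty).
\end{equation}

\begin{prop}\label{prop:model}
If $|A|\ge a$, then $\varphi$ is $(2a-1)$-connected.
\end{prop}
\begin{proof}
Fix $\cL\in\cD(V)$ and consider the faces $G$ with $\cL\subseteq\cL_G$. There is at least one, since by Lemma~\ref{lem:split} some basis of $V$ contains a basis of every member of $\cL$. Any two of them lie in a third, namely the smallest face containing the midpoint of two of their relative interior points. So these faces form a contractible poset, and the second map in \eqref{eq:phi} is an equivalence by cofinality.

A face in $\cF(V;A)$ is the same as a face $\bar G\in\cF(V)$ together with a nonempty finite set $A_\ell\subseteq A$ for each $\ell\in\supp\bar G$. Its tight subspaces are those of $\bar G$. The projection $\cF(V;A)\to\cF(V)$ is an opfibration: on passing to a face of $\bar G$, one keeps the sets $A_\ell$ for the lines that remain. Over the fiber at $\bar G$ we have
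\[
\hocolim_{(A_\ell)}\ \prod_\ell(S^1)^{A_\ell}\ \simeq\ \prod_\ell S(\CC^{\oplus A}),
\]
because the unit sphere of $\CC^{\oplus A}$ is the join of $|A|$ circles. This product is $(2a-2)$-connected. The fiber itself is a product of face posets of simplices, so it is contractible. Homotopy orbits commute with homotopy colimits, so over each fiber the first map in \eqref{eq:phi} is $(2a-1)$-connected. Now apply Fact~\ref{fact:hocolim}(1) and (3).
\end{proof}

The inclusion $X_r\subseteq X_{r+1}$ adds the coloop $e_{r+1}$ to $\supp G$ and replaces $\cL_G$ by $\cL_G\oplus\{0,k\}$. Placing the new circle coordinate at $1$, we see that $\varphi$ commutes with stabilization. Repeated points then arise for free, from contraction.

\begin{prop}\label{prop:limit}
The map $\varphi\colon X(k)\to Y_\infty(\PP^\infty)$ is a weak equivalence.
\end{prop}
\begin{proof}
We omit $\PP^\infty$ from the notation. Write $k^{r+m}=k^r\oplus W$. Consider the points of $P(k^{r+m};\mathrm{pt})$ whose restriction to $\PP(W)$ is the indicator function of $\{e_{r+1},\dots,e_{r+m}\}$. They form a union of faces, namely the base polytopes of the contractions by $W$. The lines outside $W$ that project to a given line $\ell\subseteq k^r$ are indexed by $\operatorname{Hom}(\ell,W)\cong W$. So this union is $P(k^r;W)$, and
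\[
X_r\subseteq X(k^r;W)\subseteq X_{r+m}.
\]

We claim that the two composites
\[
X(k^r;W)\to X_{r+m}\xrightarrow{\varphi}Y_{r+m}\qquad\text{and}\qquad X(k^r;W)\xrightarrow{\varphi}Y_r\xrightarrow{\sigma^m}Y_{r+m}
\]
are homotopic. For a face $G$ of $P(k^r;W)$, let $\cL_G^-$ consist of the coordinate subspaces of $W$ and the subspaces $U\oplus W$ with $U\in\cL_G$. Each composite assigns to $G$ a lattice containing $\cL_G^-$. In both cases $\rho$ is a bijection, since the join-irreducibles correspond to $J_G$ and the $m$ coloops. The labels agree under these bijections. Hence both composites are homotopic to the map defined by $G\mapsto\cL_G^-$.

Fix $n$. By Proposition~\ref{prop:model} the spaces $Y_r$ are simply connected, and $X(k^r;W)\to Y_r$ is bijective on $\pi_n$ when $m$ is large. By the claim, every class in $\pi_nY_r$ comes from $\pi_nX_{r+m}$ after stabilization. A class in $\pi_nX_r$ that vanishes in $Y_r$ vanishes in $X(k^r;W)$, and hence in $X_{r+m}$. So $\varphi$ is bijective on $\pi_n$ in the limit.
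\end{proof}

\section{The $K$-theory of labelled lattices}\label{sec:K}

We now divide by the general linear groups, which makes direct sum into an $E_\infty$-structure. For an $E_\infty$-space $R$, write $\mathbf K(R)$ for the connective spectrum of its group completion. We identify a symmetric monoidal category with its nerve.

\begin{fact}\label{fact:K}
We use the following standard results.
\begin{enumerate}
\item The functor $\mathbf K$ is a left adjoint, so it preserves homotopy colimits. Sifted homotopy colimits of $E_\infty$-spaces are computed on underlying spaces. These include geometric realizations and colimits over categories with finite coproducts \cite[Sections 3.2.3, 5.2.6]{HA}, \cite[Section 5.5.8]{HTT}.
\item For an additive category, $\mathbf K$ of its groupoid of isomorphisms is Quillen's $K$-theory for the split exact structure \cite{Gra}. An exact functor with an admissible filtration induces on $K$-groups the sum of the maps induced by its successive quotients \cite[\S3]{Qui}.
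\end{enumerate}
\end{fact}

Let $\cP(Q)$ be the groupoid of $Q$-filtered vector spaces under direct sum. An order-preserving map $f\colon Q\to Q'$ induces $\cP(Q)\to\cP(Q')$ by $F\mapsto F\circ f^{-1}$. We have $\mathbf K(\cP(\mathrm{pt}))=K(k)$. So the maps $\mathrm{pt}\to Q$ assemble to a map that is natural in $Q$,
\begin{equation}\label{eq:assembly}
K(k)\wedge Q_+\longrightarrow\mathbf K(\cP(Q)),
\end{equation}
where on the left $Q$ is regarded as a discrete set. The next lemma is the familiar computation of the $K$-theory of triangular matrix rings.

\begin{lem}\label{lem:additivity}
The map \eqref{eq:assembly} is an equivalence.
\end{lem}
\begin{proof}
The $Q$-filtered spaces and the filtration-preserving linear maps form an additive category. Let $k_q$ be the image of $k$ under the map $\mathrm{pt}\to Q$ with value $q$. Then \eqref{eq:assembly} is induced by $(V_q)\mapsto\bigoplus_qV_q\otimes k_q$, and $(\gr_q)_{q\in Q}$ is a left inverse to this functor.

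Choose a linear extension $q_1,\dots,q_n$ of $Q$. The subspaces $F(\{q_1,\dots,q_i\})$, with their induced filtrations, filter the identity functor. The inclusions are split by Lemma~\ref{lem:split}, and the successive quotients are $\gr_{q_i}V\otimes k_{q_i}$. By Fact~\ref{fact:K}(2), $(\gr_q)$ is also a right inverse on $K$-groups.
\end{proof}

For a set $S$, let $\cC(S)$ be the category of triples $(V,\cL,\lambda)$ with $\cL\in\cD(V)$ and $\lambda\colon J(\cL)\to S$. A morphism to $(V',\cL',\lambda')$ is an isomorphism $V\cong V'$ under which $\cL\subseteq\cL'$ and $\lambda'=\lambda\rho$. Direct sum makes $\cC(S)$ symmetric monoidal.

For a space $Z$, apply $\cC$ to the singular simplicial set of $Z$ and take the geometric realization. This gives an $E_\infty$-space $R(Z)$. Since the nerve of a Grothendieck construction is a homotopy colimit \cite{Tho}, we have
\begin{equation}\label{eq:R}
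R(Z)\simeq\bigsqcup_{r\ge0}Y_r(Z)_{h\mathrm{GL}_r(k)}.
\end{equation}

\begin{thm}\label{thm:KR}
There is an equivalence $\mathbf K(R(Z))\simeq K(k)\wedge Z_+$, natural in $Z$.
\end{thm}
\begin{proof}
Both sides commute with geometric realization, so it suffices to give a natural equivalence for sets $S$. Let $\Pos_S$ be the category of finite posets $Q$ with an arbitrary function $\lambda\colon Q\to S$. Its morphisms are the maps that preserve order and labels. Let $\cA(S)$ be the Grothendieck construction of $(Q,\lambda)\mapsto\cP(Q)$. Its objects are quadruples $(Q,\lambda,V,F)$, and it is symmetric monoidal under disjoint union of posets and direct sum of spaces.

By Birkhoff duality, $\cC(S)^{\mathrm{op}}$ is equivalent to the full monoidal subcategory of $\cA(S)$ on which $F$ is injective, that is, on which every $\gr_qV$ is nonzero. For any object, put $Q_0\coloneqq\{q\suchthat\gr_qV\ne0\}$, with the induced order. By Lemma~\ref{lem:split}, $F$ is the pushforward of a unique injective $Q_0$-filtration. Under pushforward along $f$, the dimension of $\gr_q$ is the sum of the dimensions over $f^{-1}(q)$. So every morphism from an injective object factors uniquely through $Q_0$. The inclusion of the subcategory therefore has a right adjoint, and $\cC(S)\simeq\cA(S)$ as $E_\infty$-spaces.

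The category $\Pos_S$ has finite coproducts. By Fact~\ref{fact:K}(1), the nerve of $\cA(S)$ is therefore the underlying space of the homotopy colimit of the $\cP(Q)$ in $E_\infty$-spaces. The monoidal structure of $\cA(S)$ is induced by the equivalences $\cP(Q)\times\cP(Q')\simeq\cP(Q\sqcup Q')$, which are themselves symmetric monoidal. Thus the two $E_\infty$-structures on this space commute, and they agree by the Eckmann--Hilton argument. Using Lemma~\ref{lem:additivity} we obtain
\[
\mathbf K(\cC(S))\ \simeq\ \hocolim_{(Q,\lambda)\in\Pos_S}\mathbf K(\cP(Q))\ \simeq\ K(k)\wedge\Big(\hocolim_{(Q,\lambda)\in\Pos_S}Q\Big)_+ .
\]
The last homotopy colimit is the nerve of the category of triples $(Q,\lambda,q)$ with $q\in Q$. This category has one component for each value $s=\lambda(q)$, and the one-element poset labelled $s$ is initial in that component. So the nerve is naturally equivalent to $S$.
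\end{proof}

\section{The stable orbit closure}\label{sec:proofA}

It remains to remove the general linear groups from \eqref{eq:R}. The stabilization is $\mathrm{GL}_r(k)$-equivariant, so $\mathrm{GL}_\infty(k)$ acts on $Y_\infty(Z)$.

\begin{lem}\label{lem:trivial}
For $r\ge1$ and $g\in\mathrm{GL}_{r+1}(k)$, the maps $\sigma,\,g\sigma\colon Y_r(Z)\to Y_{r+1}(Z)$ are homotopic. Consequently $\mathrm{GL}_\infty(k)$ acts trivially on $H_\bullet(Y_\infty(Z);\ZZ)$.
\end{lem}
\begin{proof}
Write $k^{r+1}=V\oplus\ell$. The lattice $\cL\oplus\{0,\ell\}$ has the two sublattices
\[
\cL^-=\{0\}\cup\{U\oplus\ell\suchthat U\in\cL\}\qquad\text{and}\qquad\cL^+=\cL\cup\{V\oplus\ell\},
\]
and for each of them $\rho$ is a bijection. They therefore define maps $\sigma^\pm\colon Y_r(Z)\to Y_{r+1}(Z)$, both homotopic to $\sigma$.

If $g$ preserves $\ell$ and acts trivially on $k^{r+1}/\ell$, then $g\sigma^-=\sigma^-$. If $g$ fixes $V$ pointwise, then $g\sigma^+=\sigma^+$. Hence the subgroup $\{g\suchthat g\sigma\simeq\sigma\}$ contains the elementary matrices $E_{i,r+1}(c)$ and $E_{r+1,i}(c)$, as well as $\operatorname{diag}(1,\dots,1,c)$ for $c\ne0$. These generate $\mathrm{GL}_{r+1}(k)$. For the last claim, any given homology class and any given matrix both come from some finite $r$.
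\end{proof}

\begin{fact}\label{fact:compare}
We use two comparison theorems.
\begin{enumerate}
\item (Group completion \cite{MS}) Let $R$ be an $E_\infty$-space with $\pi_0R=\mathbb N$. The natural map from the telescope of multiplication by a generator to $\Omega^\infty\mathbf K(R)$ is an integral homology isomorphism.
\item (Zeeman \cite{Zee}) Consider a map between fibrations of connected spaces in which the fundamental group of each base acts trivially on the homology of the fiber. If it is an integral homology isomorphism on bases and on total spaces, then it is one on fibers.
\end{enumerate}
\end{fact}

\begin{thm}\label{thm:homology}
For every connected pointed space $Z$ there is an integral homology isomorphism $Y_\infty(Z)\to\Omega^\infty(K(k)\wedge Z)$.
\end{thm}
\begin{proof}
The poset $\cD(V)$ has a least element. So $Y_r(Z)$ is connected and $Y_r(\mathrm{pt})$ is contractible. In particular $\pi_0R(Z)=\mathbb N$, and multiplication by the generator $(k,\{0,k\},\ast)$ is induced by $\sigma$. Apply Fact~\ref{fact:compare}(1) and Theorem~\ref{thm:KR} to the map $Z\to\mathrm{pt}$, and restrict to base components. We obtain a commutative square
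\[
\begin{array}{ccc}
Y_\infty(Z)_{h\mathrm{GL}_\infty(k)}&\longrightarrow&\Omega^\infty_0\big(K(k)\wedge Z_+\big)\\
\downarrow&&\downarrow\\
B\mathrm{GL}_\infty(k)&\longrightarrow&\Omega^\infty_0K(k)
\end{array}
\]
whose rows are homology isomorphisms. The vertical homotopy fibers are $Y_\infty(Z)$ and $\Omega^\infty(K(k)\wedge Z)$. The monodromy on their homology is trivial: on the left by Lemma~\ref{lem:trivial}, and on the right because that map is an infinite loop map. Fact~\ref{fact:compare}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:limit} and Theorem~\ref{thm:homology} give a homology isomorphism $X(k)\to\Omega^\infty(K(k)\wedge\PP^\infty)$. The source is simply connected because it is a directed union of projective toric varieties. The target is simply connected because $\PP^\infty$ is simply connected and $K(k)$ is connective. By Whitehead's theorem the map is a weak equivalence.
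\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The $5$-skeleton of $\PP^\infty$ is $S^2\cup_\eta e^4$. So $\pi_2X(k)=K_0(k)$, and $\pi_3X(k)$ is the cokernel of $\eta\colon K_0(k)\to K_1(k)=k^\times$. This map sends $1$ to the determinant $-1$ of a transposition.

Rationally $\Sigma^\infty\PP^\infty\simeq\bigvee_{i\ge1}S^{2i}$, which gives the third formula. The groups $K_i(\FF_q)$ are finite for $i>0$ \cite{QuiF}. Hence $X(\FF_q)$ is rationally $\prod_{i\ge1}K(\QQ,2i)$, and its cohomology is polynomial on generators of degrees $2,4,6,\dots$.
\end{proof}

\section{Trees and configuration spaces}\label{sec:trees}

In this section $Z=\PP^\infty$. Let $M$ be a connected series--parallel matroid with tree $\Gamma$. We draw each element of $M$ as a \emph{leg} at its node, and let $H_v$ be the set of edges and legs at the node $v$, so that $|H_v|\ge3$. After replacing $x$ by $1-x$ for the coordinates at circuit nodes, the base polytope becomes
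\begin{equation}\label{eq:treepolytope}
P_\Gamma=\Big\{y\ge0\;\Big|\;\sum_{h\in H_v}y_h=1\text{ for every node }v\Big\}.
\end{equation}
We will show that its toric variety and $C(\Gamma;Z)$ satisfy the same recursion.

\subsection{A recursion for the toric variety}

For a nonempty subset $F\subseteq H_v$ put $T_F\coloneqq(S^1)^F/S^1$. The \emph{state} of $h\in H_v$ in $F$ is $0$ if $h\notin F$, is $1$ if $F=\{h\}$, and is $*$ otherwise. Since $\Gamma$ is a tree, the equations \eqref{eq:treepolytope} can be solved one node at a time. It follows that the faces of $P_\Gamma$ are indexed by the families $(F_v)$ which give every edge the same state at both ends.

For the same reason, the torus of such a face is the quotient of $\prod_vT_{F_v}$ by a free action of one circle for each edge in state $*$. After inverting the coordinates at alternate nodes, the circle of an edge $h$ acts by multiplying the $h$-coordinate at both of its ends.

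A \emph{span} is a diagram $D=(D_0\leftarrow D_*\to D_1)$ of $S^1$-spaces with trivial action on $D_0$ and $D_1$. Taking homotopy orbits of the middle term identifies spans with diagrams over $\beta\coloneqq(\mathrm{pt}\leftarrow Z\to\mathrm{pt})$. Put $B\coloneqq\hocolim\beta\simeq\Sigma Z$, and let $\tau$ be the reflection of $B$. We write
\[
|D|\coloneqq\hocolim D\qquad\text{and}\qquad\mathsf V(D)\coloneqq\hocolim\big(D_0\leftarrow(D_*)_{hS^1}\to D_1\big),
\]
so that $\mathsf V(D)$ is a space over $B$. Conversely, a space $U$ over $B$ defines a span $U^\sharp$ corresponding to $U\times_B\beta$. Its three terms, and also $|U^\sharp|$, are equivalent to $\hofib(U\to B)$.

\begin{lem}\label{lem:descent}
If both maps of $D$ are $N$-connected, then the canonical map $D\to\mathsf V(D)^\sharp$ is termwise $(N-1)$-connected.
\end{lem}
\begin{proof}
Let $D'$ be the termwise Postnikov truncation $\tau_{\le N-1}D$. Both of its maps are equivalences, so $D'\simeq\mathsf V(D')^\sharp$ by descent. The map $D\to D'$ is $N$-connected, and hence so is $\mathsf V(D)^\sharp\to\mathsf V(D')^\sharp$. Thus $D\to\mathsf V(D)^\sharp$ is bijective on $\pi_i$ for $i<N$.
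\end{proof}

Root $\Gamma$ at a leg attached to a leaf node. Then each $H_v$ consists of an element $h_0$ pointing toward the root, edges $h_1,\dots,h_m$ leading to the children of $v$, and $l$ further legs. Consider the polytope of the subtree below $v$, with $h_0$ as a leg. Let $D^v_s$ be the homotopy colimit of the tori of its faces in which $h_0$ has state $s$.

The spaces $D^v_s$ form a span $D^v$, and $|D^v|$ is the toric variety of the subtree. Its ends are the toric varieties of the faces $y_{h_0}=0$ and $y_{h_0}=1$, and its middle term is connected. So both maps of $D^v$ are $1$-connected.

Let $D^1,\dots,D^m$ be the spans of the children. For $\varnothing\ne F\subseteq H_v$, let $s_j$ be the state of $h_j$ in $F$, and put
\[
A(F)\coloneqq\Big(T_F\times\prod_{j=1}^mD^j_{s_j}\Big)_{h(S^1)^{\{j\ge1\,|\,s_j=*\}}}.
\]
Let $A'(F)$ be $A(F)_{hS^1}$ if $s_0=*$ and $A(F)$ otherwise. By Fubini,
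\begin{equation}\label{eq:node}
D^v_s\simeq\hocolim_{F\,:\,s_0=s}A(F)\qquad\text{and}\qquad\mathsf V(D^v)\simeq\hocolim_FA'(F).
\end{equation}

Let $\Theta_m$ be obtained from $\Delta^m\times Z$ by collapsing the copy of $Z$ over each vertex to a point. It maps to $B^{m+1}$ by $(y,z)\mapsto([y_j,z])_{j=0}^m$. For spaces $U_1,\dots,U_m$ over $B$ define
\[
\Theta(U_1,\dots,U_m)\coloneqq\Theta_m\times_{B^m}(U_1\times\dots\times U_m),
\]
regarded as a space over $B$ through the coordinate $j=0$.

\begin{lem}\label{lem:node}
If $m=0$, then $\mathsf V(D^v)$ is contractible. If $m=1$, then $\mathsf V(D^v)$ is $\mathsf V(D^1)$ with its map to $B$ composed with $\tau$. In general, termwise $n$-connected maps $D^j\to U_j^\sharp$ induce an $n$-connected map $\mathsf V(D^v)\to\Theta(U_1,\dots,U_m)$ over $B$.
\end{lem}
\begin{proof}
Suppose that $F$ contains one of the $l$ legs and does not contain $h_0$. Then $T_{F\cup h_0}/S^1=T_F$, and the states $s_1,\dots,s_m$ are the same in $F$ and $F\cup h_0$. So $A'(F\cup h_0)\to A'(F)$ is an equivalence. The homotopy colimit \eqref{eq:node} is built from pieces $\Delta^F\times A'(F)$, and attaching these pairs in order of increasing $|F|$ does not change its homotopy type. We may therefore assume that $l=0$. The first two claims now follow from \eqref{eq:node}.

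When $l=0$ and $|F|\ge2$, we have $(T_F)_{h(S^1)^F}\simeq Z$, mapping diagonally to $Z^F$. Together with a point for each singleton $F$, these spaces form a diagram $\theta$ with homotopy colimit $\Theta_m$. Replacing each $D^j$ by $U_j^\sharp$ changes $A'(F)$ by an $n$-connected map into $\theta(F)\times_{B^m}\prod_jU_j$. The last claim follows by base change.
\end{proof}

The nodes of degree two thus leave $\mathsf V$ unchanged up to reflection. Their role is to improve the span, by a version of Ganea's construction \cite{Gan}.

\begin{lem}\label{lem:ganea}
Let $m=1$ and $l\ge1$. Suppose that the maps from $D^1_*$ to $D^1_0$ and $D^1_1$ are $a$-connected and $b$-connected. Then the maps from $D^v_*$ to $D^v_0$ and $D^v_1$ are $\min(a+2,b)$-connected and $(a+2)$-connected. In particular, after $N$ consecutive such nodes both maps are $N$-connected.
\end{lem}
\begin{proof}
First let $l=1$. Then \eqref{eq:node} gives $D^v_0\simeq|D^1|$, $D^v_1\simeq D^1_0$, and
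\[
D^v_*\simeq\hocolim\big(S^1\times D^1_0\leftarrow S^1\times D^1_*\to D^1_*\big).
\]
The homotopy fiber of $D^v_*\to D^v_1$ is therefore the join of $S^1$ with $\hofib(D^1_*\to D^1_0)$. So this map is $(a+2)$-connected. Its section $\{1\}\times D^1_0\to D^v_*$ is then $(a+1)$-connected. The composite of the section with $D^v_*\to D^v_0$ is the inclusion $D^1_0\to|D^1|$, which is $b$-connected. Hence $D^v_*\to D^v_0$ is $\min(a+2,b)$-connected.

For general $l$, replace $v$ by $l$ nodes with one leg each, separated by legless nodes of degree two. This does not change the polytope. A legless node exchanges the two ends of a span, so the same bounds hold. Starting from $(1,1)$, the bounds are $(1,3),(3,3),(3,5),(5,5),\dots$, which proves the last claim.
\end{proof}

\subsection{The same recursion for configuration spaces}

For a finite graph $G$ and a closed subset $A$, let $C(G,A)$ be the space of $Z$-labelled configurations in $G$ in which points also disappear on entering $A$. Write $C(G)=C(G,\varnothing)$. The next lemma is standard for manifolds \cite{McD,Bod}, and the same proof applies to graphs.

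\begin{lem}\label{lem:scan}
\leavevmode
\begin{enumerate}
\item Let $A$ be a set of leaves of $G$. Let $L$ be a closed subgraph of a subdivision of $G$, disjoint from $A$ and without isolated points, whose frontier lies in the interiors of edges. Then $C(G,A)\to C(G,A\cup L)$ is a quasifibration with fiber $C(L)$.
\item If $G$ is a star with set of leaves $\partial G$, then the inclusion $(G/\partial G)\wedge Z\to C(G,\partial G)$ of the configurations with at most one point is a weak equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), filter the base by the number of points. Over each stratum the map is a product. A neighbourhood of one filtration stage in the next deforms into it, by contracting a neighbourhood of the basepoint of $Z$ and pushing a collar of the frontier into $L$. On fibers this deformation compresses $L$ and adds labelled points near its frontier. That is a homotopy equivalence because $Z$ is connected, so the Dold--Thom criterion applies.

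For (2), take a compact family of configurations and contract a neighbourhood of the basepoint of $Z$. Afterwards there is an $\varepsilon>0$ such that each configuration has at most one point within $\varepsilon$ of the center. Radial expansion removes all other points. Both deformations preserve the configurations with at most one point, so the relative homotopy groups vanish.
\end{proof}

Attach the root leg to $\Gamma$ as an extra edge, and let $I_h$ be the middle third of an edge $h$. Let $\Gamma_v$ be the part of the tree below $v$, extended along $h_0$ to the far endpoint $p$ of $I_{h_0}$. Restriction to $I_{h_0}$, oriented away from $v$, gives
\[
U^v\coloneqq C(\Gamma_v,p)\longrightarrow C(I_{h_0},\partial I_{h_0})\simeq B.
\]

\begin{lem}\label{lem:confrec}
If $m=0$ then $U^v$ is contractible. Otherwise $U^v\simeq\Theta(U^1,\dots,U^m)$ over $B$, where the $U^j$ are the spaces of the children. In all cases, composing $U^v\to B$ with $\tau$ gives an equivalent space over $B$.
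\end{lem}
\begin{proof}
If $m=0$ we push all points to $p$. Otherwise let $G$ be the star around $v$ whose arms end with $I_{h_0},\dots,I_{h_m}$. Restriction gives a square
\[
\begin{array}{ccc}
U^v&\longrightarrow&\prod_{j\ge1}U^j\\
\downarrow&&\downarrow\\
C(G,\partial G)&\longrightarrow&\prod_{j\ge1}C(I_{h_j},\partial I_{h_j}).
\end{array}
\]
By Lemma~\ref{lem:scan}(1) its vertical maps are quasifibrations with the same fibers, so it is homotopy cartesian.

By Lemma~\ref{lem:scan}(2) we may replace $C(G,\partial G)$ by $(G/\partial G)\wedge Z$. Its $j$th map to $\Sigma Z$ then has the form $(x,z)\mapsto[\phi_j(x),z]$, where $\phi_j\colon G\to[0,1]$ is $1$ at the $j$th leaf and $0$ at the other leaves. Embed $G$ in $\Delta^m$ as the cone from the barycenter to the vertices. This cone is a deformation retract of $\Delta^m$, and $\phi_j$ is homotopic to $y_j$ relative to the leaves. So $C(G,\partial G)\simeq\Theta_m$ over $B^{m+1}$.

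The interval $I_{h_j}$ is oriented oppositely by $v$ and by its child. By induction this reflection does not change $U^j$, so $U^v\simeq\Theta(U^1,\dots,U^m)$.

Finally, retract $\Delta^m$ onto its edges through the vertex $0$, and pass to reduced suspensions. Then $\Theta_m$ becomes $\bigvee_{j=1}^m\Sigma Z$. The $j$th summand maps by the identity to coordinate $0$, by $\tau$ to coordinate $j$, and trivially to the other coordinates. Applying $\tau$ to every summand covers the reflection of all $m+1$ coordinates. The last claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We construct $(N-1)$-connected maps $\mathsf V(D^v)\to U^v$ over $B$, starting from the leaves. When $m\le1$ this is immediate from Lemmas~\ref{lem:node} and~\ref{lem:confrec}.

When $m\ge2$, each child of $v$ is the top of a chain of at least $N$ nodes of degree two. By Lemmas~\ref{lem:ganea} and~\ref{lem:descent} and induction, the composite $D^j\to\mathsf V(D^j)^\sharp\to(U^j)^\sharp$ is termwise $(N-1)$-connected. Lemmas~\ref{lem:node} and~\ref{lem:confrec} then give the required map.

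The root node $v$ is also the top of such a chain. So the same argument gives an $(N-1)$-connected map
\[
X_M\simeq|D^v|\longrightarrow|(U^v)^\sharp|\simeq\hofib(U^v\to B).
\]
By Lemma~\ref{lem:scan}(1), the target is $C(\Gamma;\PP^\infty)$.
\end{proof}

\section{Odd cohomology and ribbons}\label{sec:odd}

We conclude with Theorem~\ref{thm:C}, which follows from an excluded minor argument. Put
\[
e_M(q)\coloneqq\sum_G(q-1)^{\dim G},
\]
where the sum is over the nonempty faces of the base polytope of $M$.

\begin{lem}\label{lem:obstruct}
Suppose that $H^{\mathrm{odd}}(X_M;\QQ)=0$. Then the same holds for the toric variety of every face. If moreover $X_M\subseteq\Gr(r;n)$, then the coefficient of $q^j$ in $e_M$ is at least the rank of $H^{2j}(\Gr(r;n))\to H^{2j}(X_M)$.
\end{lem}
\begin{proof}
The variety of a face is a component of the fixed locus of a circle acting on $X_M$. The sum of the odd Betti numbers of such a fixed locus is at most that of $X_M$ \cite[Theorem III.10.9]{Bre}.

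For the second claim, $e_M$ is the weight polynomial of $X_M$. In the absence of odd cohomology, its coefficient of $q^j$ is $\sum_i\dim\gr^W_{2j}H^{2i}(X_M)$. The image of $H^{2j}(\Gr(r;n))$ is pure of weight $2j$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Ribbon varieties have affine pavings \cite{GLL}, and hence so do their products. A paved projective variety has no odd cohomology. So assume that $H^{\mathrm{odd}}(X_M;\QQ)=0$. By Lemma~\ref{lem:obstruct}, none of the following three base polytopes occurs as a face.

\begin{enumerate}
\item The uniform matroid $U_{2,4}$. Its polytope is an octahedron, and $e=q^3+5q^2-q+1$ has a negative coefficient.

\item The graphic matroid $M(K_4)$. Its polytope has dimension $5$ and $16$ facets. Twelve of them are single-element deletions or contractions, with $7$ facets each. The other four are copies of $\Delta^2\times\Delta^2$, with $6$ facets each. So there are $(12\cdot7+4\cdot6)/2=54$ faces of dimension $3$, and the coefficient of $q^3$ is $54-4\cdot16+10=0$. However, the cube of the hyperplane class is nonzero.

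\item The rank two matroid with three parallel classes of size two. Sorting faces by their image in the triangle of $U_{2,3}$ gives
\[
e=3(1+q)^2+\big(3(q-1)+(q-1)^2\big)(1+q)^3=1+q+q^2+4q^3+4q^4+q^5.
\]
Its minors $U_{1,3}$ and $U_{2,3}$ give two planes with independent classes in $H_4(\Gr(2;6))$. So the restriction map in degree $4$ has rank $2$, which exceeds the coefficient of $q^2$.
\end{enumerate}

Minors give faces, so by (1) and (2) every component of $M$ is series--parallel \cite{Oxley}. Suppose that the tree of some component has a node $v$ of degree at least three. Choose three neighbours of $v$. From each of them, choose two paths that lead away from $v$, begin with different edges or legs, and end in legs.

In \eqref{eq:treepolytope}, allow only the coordinates on these paths and on the three chosen edges at $v$ to vary. Set the other coordinates at the nodes involved to $0$, and extend by a fixed $0/1$ solution on the rest of the tree. The resulting face is
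\[
\Big\{(a_i,b_i)_{i=1}^3\ge0\;\Big|\;a_i+b_i\le1,\ \sum_i(a_i+b_i)=2\Big\},
\]
which is the polytope in (3). This is a contradiction, so every tree is a path.
\end{proof}

\end{document}
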